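# On the Number of Curves of Low Degree on a Smooth Surface in $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a smooth surface of degree $d\ge 3$ in $\mathbf P^3$. Segre [S] showed that $X$ contains at most $(d-2)(11d-6)$ lines. Colliot-Thélène [CT] proved that the number of all irreducible curves of degree at most $d-2$ on $X$ is bounded in terms of $d$ alone. The degree $d-2$ cannot be raised, since a line on $X$ is residual to a pencil of curves of degree $d-1$. His theorem enters Heath-Brown's uniform estimates for rational points [HB]. In that subject one now seeks constants which are polynomial in $d$ (cf. [CCDN]), and this raises the question whether the number of these curves is polynomial in $d$.

For curves of a fixed degree $e\le d-2$, the flecnode method of Guth and Zahl [GZ] leads to a bound $c(e)d^2$ with $c(e)$ unspecified. The general estimates for Chow varieties (cf. [Ca]) are at least exponential in $e$. The recent finiteness theorems in [XZ] and [GHX] concern rational and elliptic curves, whereas a curve of degree $d-2$ may have genus of order $d^2$. We know of no earlier bound in Colliot-Thélène's theorem which is subexponential in $d$.

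We answer the question, and we also count curves of larger degree. Let $N_X(e)$ be the number of classes in $\operatorname{Pic}X$ which contain an irreducible curve of degree at most $e$. As $H^1(X,\mathcal O_X)=0$, this is the number of maximal irreducible families of such curves.

**Theorem 1.** *There are absolute constants $c,\varepsilon>0$ such that every smooth surface $X\subset\mathbf P^3$ of degree $d$ satisfies*
$$N_X(e)\le d^{\,c(1+e^2/d^2)}\qquad\text{for } 1\le e\le\varepsilon d^2.$$

An irreducible curve $C\subset X$ of degree $e\le d-2$ has
$$C^2=2p_a(C)-2-(d-4)e\le e(e+1-d)<0,\tag{1}$$
so it is the only curve in its class. Thus Theorem 1, together with [CT] for $d<1/\varepsilon$, gives

**Corollary.** *A smooth surface of degree $d\ge3$ in $\mathbf P^3$ contains at most $d^{\,c'}$ irreducible curves of degree at most $d-2$, where $c'$ is an absolute constant.*

The exponent in Theorem 1 has the right order of magnitude. For each fixed $\eta>0$, the Fermat surface gives a lower bound of the same form in the range $e\le d^{2-\eta}$ (see Proposition 2 in section 3).

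The proof confines the curves by differential equations of bounded order. Curves of small genus satisfy the second order equations of Demailly [D] and Demailly–El Goul [DE]. A curve of larger genus lies on a surface $S$ of small degree. Either the curve is most of $S\cap X$, and we pass to the residual curve, or $S$ is tangent to $X$ at many points. The main new step, Lemma 5, shows that in the second case $S$ satisfies a fixed partial differential equation. There a relation among Taylor coefficients is used to lower the number of interpolation conditions. A similar device occurs in the list decoding of Reed–Solomon codes [BCPZZ].

The ground field is $\mathbb C$. Curves are reduced and irreducible, and $g$ denotes the geometric genus. We write $H$ for the plane class and $K=(d-4)H$ for the canonical class of $X$. Constants in $O(\cdot)$ are absolute unless we say otherwise.

## 1. Genus and counting lemmas

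We begin with a weak form of Halphen's bound (cf. [GP]), and then prove two lemmas which turn a differential equation into a bound for the number of classes.

**Lemma 1.** *Let $C\subset\mathbf P^3$ be a curve of degree $e$ and genus $g$, and let $S$ be a surface of least degree $s$ containing $C$. Then $S$ is reduced, irreducible, and smooth at the general point of $C$, and*
$$s^2\le 6e,\qquad 2g\le e\Bigl(\frac es+8s\Bigr).$$

*Proof.* If $S$ were reducible, or singular along $C$, then a factor or a partial derivative of its equation would vanish on $C$. No form of degree $s-1$ vanishes on $C$, so $\binom{s+2}{3}\le(s-1)e+1\le se$. Hence $s^2\le 6e$.

A general plane cuts $S$ in an integral curve $B$, and cuts $C$ in a set $\Gamma$ of $e$ smooth points of $B$. Let $h_\Gamma$ be the Hilbert function of $\Gamma$. By duality on $B$,
$$e-h_\Gamma(k)\le h^1(\mathcal O_B(k)(-\Gamma))=h^0(\mathcal O_B(s-3-k)(\Gamma))\le\max(0,\,e+s^2-sk).$$
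Castelnuovo's inequality $p_a(C)\le\sum_{k\ge1}(e-h_\Gamma(k))$ now gives
$$2g\le (e+s^2)^2/s\le e^2/s+8es.\qquad q.e.d.$$

Let $x,y,z$ be affine coordinates, and let $F(x,y,z)$ be the equation of $X$. We shall use two standard facts:

- An algebraic subset of $\mathbb C^k$ defined by polynomials of degree at most $\delta$ has at most $\delta^k$ irreducible components (Bezout's inequality, cf. [F] 12.3).
- A curve of degree $e$ in $\mathbf P^3$ is $e$-regular [GLP].

The rank conditions in the next proof are of the kind used for extactic curves in [P].

**Lemma 2.** *Let $Q(x,y,z,p)$, $p\in\mathbb C^n$, be a polynomial of total degree at most $\delta$, where $\delta\ge d$. Consider the curves $C\subset X$, not at infinity, such that for some $p$ the polynomial $Q_p=Q(\cdot,p)$ vanishes on $C$ but not on $X$. These curves lie in at most $\delta^{O(n+1)}$ classes.*

*Proof.* Suppose that $Q_p|_X$ vanishes along $C$ to order $j+1$, so that $j<d\delta$. The vector fields
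$$F_z\partial_x-F_x\partial_z,\qquad F_z\partial_y-F_y\partial_z,\qquad F_y\partial_x-F_x\partial_y$$
span the tangent planes of $X\cap\mathbb C^3$. One of them, say $v$, is generically transversal to $C$, and then $v^jQ_p$ vanishes simply along $C$. There are at most $3d\delta$ polynomials $v^jQ$, each of degree $\delta^{O(1)}$. So it is enough to treat the case $j=0$.

Put $\xi=\nabla F\times\nabla Q$, the gradients being taken in $x,y,z$, and let
$$Z=\{(w,p)\in\mathbb C^3\times\mathbb C^n\mid F(w)=Q(w,p)=0,\ \xi(w,p)\ne0\}.$$
For $(w,p)\in Z$ there is a unique component $C_{w,p}$ of $X\cap\{Q_p=0\}$ through $w$. It is smooth at $w$, is tangent to $\xi$, and has degree at most $d\delta$. All the curves to be counted are of this form.

Let $\ell=(d\delta)^2$. By Bezout's theorem, a polynomial $T(x,y,z)$ of degree at most $\ell$ vanishes on $C_{w,p}$ if and only if
$$(\xi^kT)(w)=0\qquad(0\le k\le \ell d\delta).\tag{2}$$
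By regularity, the solutions of this linear system generate the ideal sheaf of $C_{w,p}$, and its rank is
$$\ell\deg C_{w,p}+1-p_a(C_{w,p}).$$
Since $0\le p_a<\ell$, the rank determines the Hilbert polynomial.

Let $Z_\rho\subset Z$ be the reduced locus where the rank is $\rho$. Over $Z_\rho$ the solutions of (2) form a vector bundle. They define a family of subschemes of $X$ with fibres $C_{w,p}$, and this family is flat because its Hilbert polynomial is constant. Hence the class of $C_{w,p}$ is constant on each irreducible component of $Z_\rho$.

Finally, $Z_\rho$ is open in the subset of $\mathbb C^{n+3}$ defined by $F$, $Q$ and the minors of size $\rho+1$ of (2). These polynomials have degree $\delta^{O(1)}$, and $\rho$ takes $\delta^{O(1)}$ values. Bezout's inequality completes the proof. $\quad q.e.d.$

Next let $\nu=1$ or $2$. Let $G$ be a polynomial in $\mathbf x=(x_1,\dots,x_\nu)$ and in variables $\varphi_\alpha$, $|\alpha|\le r$, which stand for the derivatives of a function $\varphi=\varphi_0$ of $\mathbf x$. We call $G$ a differential polynomial of order at most $r$, and write $D^\alpha$ for total derivatives.

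**Definition.** *An irreducible hypersurface $S\subset\mathbb C^{\nu+1}$ is a solution of $G$ if it dominates $\mathbb C^\nu$ and its local branches $\varphi(\mathbf x)$ satisfy $G=0$.*

The following lemma is a quantitative form of the classical division of derivatives into principal and parametric ones (cf. [R]).

**Lemma 3.** *Let $G\ne0$ have order at most $r$ and degree at most $\delta$, where $\delta\ge2$. Let $\mathcal S$ be a finite set of solutions of $G$ of degree $s$. Then there are $\delta^{O(1)}$ polynomials $Q(\mathbf x,\varphi,p)$ of degree $(\delta s)^{O(1)}$, with $p\in\mathbb C^n$, such that each $S\in\mathcal S$ is defined by one of the $Q_p$. Here*
$$n=O(1)\ \text{ if }\nu=1,\qquad n=O(s^2)\ \text{ if }\nu=2,$$
*and the constants depend only on $r$.*

*Proof.* Order the $\varphi_\alpha$ first by $|\alpha|$ and then lexicographically. Given $S$, consider those iterated partial derivatives of the polynomial $G$, including $G$ itself, which are nonzero and have $S$ as a solution. Let $G_1$ be one of least degree. There are $\delta^{O(1)}$ possibilities for $G_1$, so we may assume that it is the same for all $S\in\mathcal S$.

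The polynomial $G_1$ involves some $\varphi_\alpha$. Let $\varphi_\beta$ be the largest of these. By minimality, $I=\partial G_1/\partial\varphi_\beta$ does not vanish identically on $S$. Call the derivatives $\varphi_{\beta+\gamma}$ with $\gamma\neq0$ principal, and the others parametric. Only parametric derivatives occur in $I$.

Define the excess of $\varphi_\alpha$ to be $\max(0,|\alpha|-|\beta|)$. For $|\gamma|=m\ge1$ we have
$$D^\gamma G_1=I\varphi_{\beta+\gamma}+R_\gamma,\tag{3}$$
where each monomial of $R_\gamma$ has degree at most $\delta$, has total excess at most $m$, and involves only derivatives smaller than $\varphi_{\beta+\gamma}$.

We claim that repeated use of (3) expresses $\varphi_{\beta+\gamma}$ on $S$ as a linear combination of terms $A/I^w$. Here $w\le2m^2$, and $A$ is a monomial of degree at most $w\delta$ in $\mathbf x$ and the parametric derivatives.

Indeed, a monomial of $R_\gamma$ whose principal factors all have excess less than $m$ contributes, by induction, an exponent at most $W_m$, where $W_1=0$ and $W_m=2(m-1)^2+2$ for $m\geq 2$. Any other monomial has just one principal factor, which is an earlier one of excess $m$. There are at most $m+1$ principal derivatives of excess $m$. Hence $w\le W_m+m+1\le2m^2$, as claimed.

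Let $p$ consist of a point $\mathbf x_0$ and the values at $\mathbf x_0$ of the parametric derivatives of order at most $s^2+r$. If $\nu=1$, there are at most $r+1$ of these. If $\nu=2$, they satisfy $\alpha=\beta$ or $\alpha_1<\beta_1$ or $\alpha_2<\beta_2$, so there are $O(s^2)$ of them.

Take $\mathbf x_0$ general and a branch $\varphi$ of $S$ near it. For a polynomial $T$ of degree at most $s$, consider the linear conditions
$$D^\alpha\bigl(T(\mathbf x,\varphi(\mathbf x))\bigr)(\mathbf x_0)=0\qquad(|\alpha|\le s^2).\tag{4}$$
Over each line through $\mathbf x_0$, the branch lies on a plane curve of degree at most $s$. By Bezout's theorem, (4) forces $T$ to vanish on the branch, and hence on $S$. So the solutions of (4) are the scalar multiples of the equation of $S$.

By the claim, after we clear a power of $I$, the coefficients of (4) are polynomials in $p$ of degree $(\delta s)^{O(1)}$, the same for all $S$. Let $N=O(s^3)$ be the number of unknowns. Take $N-1$ general linear combinations of the equations (4). They have rank $N-1$ at each of the finitely many points $p$ chosen for $\mathcal S$. Their signed maximal minors are the coefficients of the required polynomial $Q$. $\quad q.e.d.$

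## 2. Proof of Theorem 1

We may assume that $d$ exceeds any given absolute constant, since for smaller $d$ the theorem becomes empty when $\varepsilon$ is decreased.

It is enough to bound the number of classes in an arbitrary finite set $\mathcal C$ of curves on $X$ of degree at most $e$. For each $C\in\mathcal C$ choose a surface $S$ as in Lemma 1, and denote its equation also by $S$. We take general affine coordinates, so that the following hold.

1. $F$ has degree $d$ in $z$, and the plane at infinity is transversal to $X$.
2. No $C\in\mathcal C$ lies at infinity, $x$ is not constant on $C$, and neither $F_z$ nor $S_z$ vanishes identically on $C$.
3. If the scheme $S\cap X$ has only finitely many singular points on $C$, then they lie in $\mathbb C^3\cap\{F_z\ne0\}$.

The next lemma is the Riemann–Roch computation of [D] and [DE], with attention to the degree of the resulting equation.

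**Lemma 4.** *There is a nonzero polynomial $G(x,y,y',y'')$ of degree $O(d^2)$ with the following property. If $C\in\mathcal C$ and $2g(C)-2<K\cdot C/12$, then the projection of $C$ to the $(x,y)$-plane is a solution of $G$.*

*Proof.* Let $E_m$ be the bundle of invariant 2-jet differentials of weight $m$ on $X$, where $12\mid m$. It has a filtration with quotients $\operatorname{Sym}^{m-3j}\Omega_X\otimes K^j$ for $0\le j\le m/3$ (see [D]). So the quotients of $E_m\otimes K^{-m/12}$ are $\operatorname{Sym}^p\Omega_X\otimes K^q$, with $p=m-3j$ and $q=j-m/12$.

Put $v=q+p/2$, so that $v\ge m/4>1$. Bogomolov's vanishing theorem says that $H^0(\operatorname{Sym}^pT_X\otimes K^k)=0$ for $p>2k$ (see [D]). By duality, each quotient has $H^2=0$. Riemann–Roch gives
$$\chi(\operatorname{Sym}^p\Omega_X\otimes K^q)=(p+1)\Bigl(\chi(\mathcal O_X)+\frac{v(v-1)}2K^2+\frac{p(p+2)}{24}(K^2-4c_2)\Bigr).$$
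Both $K^2$ and $c_2$ are $d^3+O(d^2)$. Hence $\chi(E_m\otimes K^{-m/12})=\lambda_md^3+O_m(d^2)$, where
$$\lambda_m=\frac{m^4}2\int_0^{1/3}(1-3t)\Bigl(t-\frac1{12}\Bigr)\Bigl(\frac{11}{12}-2t\Bigr)dt+O(m^3)=\frac{m^4}{1728}+O(m^3).$$
Fix $m$ with $\lambda_m>0$. For large $d$ we obtain a nonzero section of $E_m\otimes K^{-m/12}$. On the normalization of $C$ it induces a section of a line bundle of degree $m(2g-2-K\cdot C/12)<0$, so it vanishes there.

Regard this section as a section of $E_m$ which vanishes at infinity, and evaluate it on germs parametrized by $x$. We get a nonzero expression $P=\sum a_{ij}y'^iy''^j$, with $i+2j\le m$ and $a_{ij}\in\mathbb C(X)$.

At each point of $X\cap\mathbb C^3$, two of $x,y,z$ are local coordinates. Also $z'$ and $z''$ are polynomials in $y',y''$ with denominators $F_z$ and $F_z^3$. Thus $F_z^{2m}a_{ij}$ is regular on $X\cap\mathbb C^3$. At a general point at infinity, $1/x$ and $y/x$ are local coordinates, and so $a_{ij}$ is regular there.

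It follows that $F_z^{2m}P$ is represented by a polynomial in $x,y,z,y',y''$ of degree $O(d)$ which is not divisible by $F$. Let $G$ be its resultant with $F$ with respect to $z$. $\quad q.e.d.$

*Proof of Theorem 1.* We take $\varepsilon\le10^{-7}$, to be decreased in Lemma 5, and assume $d\ge1/\varepsilon$. Let $C\in\mathcal C$ have degree $e_C\le e\le\varepsilon d^2$ and genus $g$, and let $s=\deg S$. By Lemma 1 we have $8s\le d/100$. In particular $S$ does not contain $X$. We distinguish three types of curves:

- **(a)** $\ 2g-2<(d-4)e_C/12$;
- **(b)** $\ (d-4)e_C/12\le 2g-2\le 3de_C/4$;
- **(c)** $\ 2g-2>3de_C/4$.

The genus bound of Lemma 1 gives
$$s<20e_C/d\ \text{ for types (b), (c)},\qquad sd<\tfrac32e_C\ \text{ for type (c)}.\tag{5}$$

For type (a), apply Lemma 4, then Lemma 3 with $\nu=1$ for each possible degree of the projection, and then Lemma 2. This shows that the curves of type (a) lie in $d^{O(1)}$ classes.

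Suppose that $e\le d-2$. By (5), the remaining curves lie on surfaces of degree at most $19$. Applying Lemma 2 to the universal polynomial of degree $19$, we see that they too lie in $d^{O(1)}$ classes. In view of (1),
$$X\text{ contains at most }d^{O(1)}\text{ curves of degree at most }d-2.\tag{6}$$

From now on $e\ge d-1$, and we put $M=e/(d-1)\ge1$. For type (b) we need

**Lemma 5.** *If $\varepsilon$ is a sufficiently small absolute constant, then there is a nonzero differential polynomial $G$ in a function $z=\varphi(x,y)$, of order $O(1)$ and degree $O(d)$, such that $S$ is a solution of $G$ whenever $C\in\mathcal C$ is of type (b).*

Grant this for the moment. Apply Lemma 3 with $\nu=2$ for each $s<20M$, and then Lemma 2. We find that the curves of type (b) lie in $d^{O(M^2)}$ classes.

We now prove by induction on $e$ that
$$N_X(e)\le d^{\,c_0M^2},\tag{7}$$
where $c_0$ is a large absolute constant. Only type (c) remains. Fix $s<20M$ and write
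$$S\cdot X=C+R_1+R_2,$$
where the components of $R_1$ have degree at most $d-2$ and those of $R_2$ have degree at least $d-1$. By (5), $\deg(R_1+R_2)<e/2$.

Suppose first that the support of $R_1$ has degree greater than $s^2$. Choose at most $s^2+1$ of its components with total degree greater than $s^2$. By Bezout's theorem, $S$ is the only irreducible surface of degree $s$ containing them. By (6) there are $d^{O(M^2)}$ possibilities for $S$, and hence for $C$.

Otherwise $R_1$ has at most $s^2$ components, each with multiplicity at most $d^2$. By (6) there are $d^{O(M^2)}$ possibilities for $R_1$. The divisor $R_2$ is a sum of at most $M$ curves, of degrees $e_i\ge d-1$ with $\sum e_i<e/2$. There are $d^{O(M)}$ choices for these degrees. Since $\sum e_i^2\le e^2/4$, the induction hypothesis leaves at most $d^{\,c_0M^2/4}$ classes for $R_2$ with given degrees. The class of $C$ is $sH-R_1-R_2$.

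Altogether $N_X(e)\le d^{\,c_0M^2/4+O(M^2)}$, and the implied constant does not depend on $c_0$. This proves (7) for large $c_0$. The theorem follows from (6) and (7). $\quad q.e.d.$

It remains to construct the partial differential equation.

*Proof of Lemma 5.* Put $b=10^7$ and $\tau=bd/50$. We use the variables $x,y,z$, which we call the position, and the $n$ variables $\varphi_\alpha$ with $1\le|\alpha|\le b$. Define
$$\Psi_\alpha=D^\alpha F,\qquad\Delta=\Psi_{20}\Psi_{02}-\Psi_{11}^2.$$
On a surface $z=\varphi(x,y)$ these are the derivatives and the Hessian of the function $\Psi(x,y)=F(x,y,\varphi(x,y))$.

For $\alpha\ne0$ we have $\Psi_\alpha=F_z\varphi_\alpha+(\text{terms of lower order})$. So if $B=\mathbb C[x,y,z,1/F_z]$, then
$$B[\varphi_\alpha]=B[\Psi_\alpha]\qquad(1\le|\alpha|\le b),$$
and this change of variables has degree $O(1)$ in both directions. In the open set $F_z\ne0$, let
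$$Y=\{F=\Psi_{10}=\Psi_{01}=0\},\qquad Y'=Y\cap\{\Delta=0\}.$$
Thus $Y$ consists of the jets of surfaces tangent to $X$, and $Y'$ of those for which the tangency is degenerate.

*1. The critical value.* Consider the polynomial
$$\Theta(u)=\sum_{|\alpha|\le b}\Psi_\alpha u^\alpha/\alpha!,\qquad u\in\mathbb C^2.$$
If $\Delta\ne0$ and $\Psi_{10},\Psi_{01}$ are small, the implicit function theorem gives a unique critical point $u^*$ of $\Theta$ near $0$. We have $\Theta(u^*)=F-\theta$, where $\theta$ is a universal power series in $\Psi_{10},\Psi_{01}$ without constant term. Its coefficients are polynomials in $1/\Delta$ and the $\Psi_\alpha$ with $|\alpha|\ge2$. Let $\theta_b$ be the part of $\theta$ of degree less than $b$, and put $E=F-\theta_b$.

Suppose that on a surface $z=\varphi(x,y)$ the function $\Psi$ has a nondegenerate critical point $w_0$ with $\Psi(w_0)=0$. Evaluate everything at a nearby point $w$, and let $\rho=|w-w_0|$. In this paragraph the constants depend on the germ. The quantities $\Psi_{10}$, $\Psi_{01}$ and $u^*$ are $O(\rho)$. Taylor's formula gives $\nabla\Psi(w+u^*)=O(\rho^b)$. Hence $w+u^*-w_0=O(\rho^b)$, and
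$$\Theta(u^*)=\Psi(w+u^*)+O(\rho^{b+1})=O(\rho^{b+1}).$$
Therefore
$$E\text{ vanishes to order at least }b\text{ at }w_0.\tag{8}$$

Where $F_z\Delta\ne0$, the functions $x,y,E$ and $\Psi_\alpha$ $(1\le|\alpha|\le b)$ are local coordinates on the space of jets. In these coordinates $Y$ is given by $E=\Psi_{10}=\Psi_{01}=0$. Let $\partial_1,\partial_2$ be the coordinate vector fields belonging to $\Psi_{10},\Psi_{01}$. By Cramer's rule, their coefficients in the original variables have denominator $(F_z\Delta)^{O(1)}$. The numerators have degree $O(d)$ in the position and degree $O(1)$ in the $\varphi_\alpha$.

*2. The construction of $G$.* Let $\mathcal P$ be the space of polynomials of degree at most $\tau$ in the position and of degree less than $a$ in each $\varphi_\alpha$. The integer $a$ will be chosen at the end of this step, and until then no constant depends on it. We have
$$\dim\mathcal P\ge\tau^3a^n/6>13b^2d^3a^n.$$
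We impose two sets of linear conditions on $G\in\mathcal P$:

- **(I)** $\ \partial_1^i\partial_2^jG=0$ on $Y\setminus Y'$ for $i+j<b$;
- **(II)** all partial derivatives of $G$ of order less than $b$ vanish on $Y'$.

Polynomials of degree at most $k$ in the position span a space of dimension at most $d\binom{k+2}2$ on $X$. On $Y$ we have $\varphi_{10}=-F_x/F_z$ and $\varphi_{01}=-F_y/F_z$. Substitute these in $\partial_1^i\partial_2^jG$ and clear denominators. The result has degree at most $(2a+O(1))d$ in the position, and at most $a+O(1)$ in each of the other $n-2$ variables. So for large $a$, each pair $(i,j)$ imposes at most $3d^3a^n$ conditions. Thus (I) imposes at most $3b^2d^3a^n$ conditions.

On a dense open subset of $Y'$ we can also solve $\Delta=0$ for $\varphi_{02}$. It becomes a quotient of polynomials of degree $O(d)$ in the position and of degree at most $2$ in $\varphi_{20},\varphi_{11}$. After substituting and clearing denominators, each of the $O(1)$ derivatives in (II) has degree $O(ad)$ in the position, and degree $O(a)$ in each of $n-3$ other variables. So (II) imposes $O(d^3a^{n-1})$ conditions.

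We fix $a$ to be a sufficiently large absolute constant. Then some $G\ne0$ satisfies (I) and (II). It has order at most $b$ and degree $O(d)$. By (I) and Taylor's formula,
$$G\in(E)+(\Psi_{10},\Psi_{01})^b\quad\text{near each point of }Y\setminus Y'.\tag{9}$$

The ideal $\mathfrak a=(F,\Psi_{10},\Psi_{01},\Delta)$ of $B[\Psi_\alpha]$ is prime and is generated by a regular sequence, so its powers are primary. Hence (II), applied at a general point of $Y'$, gives $G\in\mathfrak a^b$. The four generators are homogeneous in the $\Psi_\alpha$, with $F$ of degree $0$. So $G$ is a combination of products of $b$ generators, with coefficients of degree $O(1)$ over $B$. By Leibniz's rule,
$$D^\beta G\in(F,\Psi_{10},\Psi_{01},\Delta)^{b/2}\qquad(|\beta|\le b/2),\tag{10}$$
with coefficients which are polynomials over $B$ of degree $O(1)$ in the derivatives of $\varphi$ of order at most $2b$.

*3. Vanishing along $C$.* Let $C\in\mathcal C$ be of type (b). Implicit differentiation shows that on $S$
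$$\varphi_\alpha=A_\alpha/S_z^{2|\alpha|-1},\qquad \deg A_\alpha\le(2|\alpha|-1)s.$$
Therefore, if $L$ is a large absolute constant and $|\beta|\le b/2$, then $S_z^LD^\beta G$ agrees on $S$ with a polynomial $T_\beta(x,y,z)$ of degree at most $\tau+Ls$. Once $L$ is fixed, we take $\varepsilon$ so small that $s^2\le6\varepsilon d^2$ implies
$$\deg T_\beta\le bd/40.\tag{11}$$
We claim that every $T_\beta$ vanishes on $C$.

Let $t$ be a local parameter on the normalization $f\colon\tilde C\to X$ of $C$. The chain rule on $S$ gives
$$\Delta\begin{pmatrix}dx/dt\\ dy/dt\end{pmatrix}=\begin{pmatrix}\Psi_{02}&-\Psi_{11}\\-\Psi_{11}&\Psi_{20}\end{pmatrix}\frac d{dt}\begin{pmatrix}\Psi_{10}\\ \Psi_{01}\end{pmatrix}.\tag{12}$$
If $S$ is tangent to $X$ along $C$, then $\Psi_{10}$ and $\Psi_{01}$ vanish on $C$. By (12) so does $\Delta$, and the claim follows from (10).

Assume now that $S$ is not tangent to $X$ along $C$. The kernel of $f^*\Omega_X\to\omega_{\tilde C}$ is a line subbundle of degree at least $K\cdot C-(2g-2)$. The differential of $S|_X$ is a nonzero section of this subbundle twisted by $\mathcal O(s)$. So it has at least $(d-4+s)e_C-(2g-2)$ zeros, counted with multiplicity. By our choice of coordinates, they all lie over $\mathbb C^3\cap\{F_z\ne0\}$.

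In the coordinates $x,y$ on $X$, this differential is $-(S_z/F_z)(\Psi_{10}\,dx+\Psi_{01}\,dy)$. At each zero $\gamma\in\tilde C$ put
$$\sigma_\gamma=\operatorname{ord}_\gamma S_z,\qquad\kappa_\gamma=\min(\operatorname{ord}_\gamma\Psi_{10},\operatorname{ord}_\gamma\Psi_{01}).$$
The order of the zero is $\sigma_\gamma+\kappa_\gamma$, and $\sum\sigma_\gamma\le(s-1)e_C$. As $C$ is of type (b), we obtain
$$\sum_{\kappa_\gamma>0}\kappa_\gamma\ge(d-3)e_C-(2g-2)\ge de_C/5.\tag{13}$$

Fix $\gamma$ with $\kappa=\kappa_\gamma>0$. Let $\sigma=\sigma_\gamma$, and let $\mu$ be the multiplicity of the branch $\gamma$. Since $x,y$ are local coordinates on $X$, the vector $(dx/dt,dy/dt)$ has order $\mu-1$. The entries of the matrix in (12) have order at least $-3\sigma$. Hence
$$\operatorname{ord}_\gamma\Delta\ge\kappa-\mu-3\sigma.\tag{14}$$
We show that
$$\operatorname{ord}_\gamma T_\beta\ge b\kappa/4.\tag{15}$$

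Suppose that $\sigma=0$ and $\Delta(\gamma)\ne0$. Then $S$ is a smooth graph near $f(\gamma)$, and $\Psi$ has a nondegenerate critical point there, with value $0$. By (8) and (9), $G|_S$ vanishes to order at least $b$ at this point. So $\operatorname{ord}_\gamma T_\beta\ge b\mu/2$, and $\mu\ge\kappa$ by (14). This gives (15).

Suppose that $\sigma=0$ and $\Delta(\gamma)=0$. Then $\operatorname{ord}_\gamma\Delta\ge\mu$, which with (14) gives $\operatorname{ord}_\gamma\Delta\ge\kappa/2$.

Suppose that $\sigma>0$. Then $\sigma\ge\mu$, and (14) gives $\operatorname{ord}_\gamma\Delta\ge\kappa-4\sigma$.

In the last two cases, all four generators in (10) have order at least $\kappa/2-4\sigma$ at $\gamma$, and their coefficients have poles of order $O(\sigma)$. Thus $\operatorname{ord}_\gamma D^\beta G\ge b\kappa/4-O(\sigma)$. This gives (15) when $L$ is large enough.

By (13) and (15), $T_\beta$ has at least $bde_C/20$ zeros on $\tilde C$. By (11) this exceeds $e_C\deg T_\beta$. So $T_\beta$ vanishes on $C$, as claimed.

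*4. Vanishing on $S$.* At a general point of $C$, the surface $S$ is smooth and $x,y$ are local coordinates on it. By step 3, $G|_S$ vanishes along $C$ to order greater than $b/2$, and hence so does $T_0|_S$. If $T_0$ did not vanish on $S$, then Bezout's theorem, (5) and (11) would give
$$\frac b2e_C\le s\deg T_0<\frac{20e_C}d\cdot\frac{bd}{40}=\frac b2e_C,$$
which is absurd. So $S$ is a solution of $G$. $\quad q.e.d.$

**Remark 1.** The Corollary is statement (6), so it does not depend on Lemma 5. If one applies Lemma 2 to all surfaces of degree less than $20e/d$, one gets Theorem 1 with $e^3/d^3$ in place of $e^2/d^2$. The purpose of Lemma 5 is to reduce the number of parameters of $S$ from $O(s^3)$ to $O(s^2)$.

## 3. The number of classes on the Fermat surface

Here $X$ is the surface $x_0^d-x_1^d=x_2^d-x_3^d$, with $d\geq 3$. Let $\zeta$ be a primitive $d$-th root of unity, and put
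$$u_i=x_0-\zeta^ix_1,\qquad v_j=x_2-\zeta^jx_3\qquad(1\le i,j\le d).$$
Then $X$ contains the $d^2$ lines $L_{ij}=\{u_i=v_j=0\}$, and $L_{ij}^2=2-d$. Two of these lines meet exactly when they have the same $i$ or the same $j$.

**Proposition 1.** *If $1\le k<d/2$, then*
$$N_X\bigl((2k+2)d\bigr)\ge\binom dk^k.$$

*Proof.* For $i=1,\dots,k$ choose a set $A_i\subset\{1,\dots,d\}$ with $k$ elements. Let
$$A=\{(i,j)\mid i\le k,\ j\in A_i\},\qquad L_A=\sum_{(i,j)\in A}L_{ij}.$$
We identify $(i,j)$ with the point $u_i=v_j=0$ of $\mathbf P^1\times\mathbf P^1$. If $u=u_1\cdots u_k$, then the ideal sheaf of $A$ is generated by $u$ and the forms $(u/u_i)\prod_{j\in A_i}v_j$. It is therefore generated in bidegree $(k,k)$.

Let $\Lambda$ be the space of forms of bidegree $(k+1,k+1)$ vanishing on $A$. It cuts out a linear subsystem of $|(2k+2)H|$ on $X$. The map $X\dashrightarrow\mathbf P^1\times\mathbf P^1$ is dominant and is defined outside $2d$ points. Its scheme-theoretic fibre over $(i,j)$ is an open subset of $L_{ij}$. Hence the fixed part of $\Lambda$ is $L_A$.

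The moving part maps $X$ onto a surface, because $\Lambda$ contains the product of a nonzero form with all forms of bidegree $(1,1)$. By Bertini's theorem, the class $(2k+2)H-L_A$ contains an irreducible curve. Its degree is less than $(2k+2)d$.

Finally, let $r_i$ and $r'_j$ be the numbers of elements of $A$ with first index $i$ and with second index $j$. Then
$$L_A\cdot L_{ij}=\begin{cases}r_i+r_j'-d&\text{if }(i,j)\in A,\\ r_i+r_j'&\text{otherwise.}\end{cases}$$
As $r_i+r_j'\le2k<d$, this number is negative exactly when $(i,j)\in A$. So different sets $A$ give different classes. $\quad q.e.d.$

**Proposition 2.** *Let $0<\eta\le1$ and $1\le e\le d^{2-\eta}$. Then the Fermat surface satisfies*
$$N_X(e)\ge d^{\,1+\eta e^2/(72d^2)}.$$

*Proof.* The lines give $N_X(e)\ge d^2$, which is enough when $e<4d$. If $e\ge4d$, take $k=\lfloor e/(2d)\rfloor-1$. Then $k\ge e/(6d)$, $k<d/2$ and $d/k\ge d^\eta$. By Proposition 1,
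$$N_X(e)\ge(d/k)^{k^2}\ge d^{\,\eta e^2/(36d^2)}.$$
Now take the geometric mean of the two lower bounds. $\quad q.e.d.$

Consequently, for fixed $\eta$, large $d$ and $1\le e\le d^{2-\eta}$, the maximum of $\log N_X(e)$ over all smooth surfaces of degree $d$ has the exact order $(1+e^2/d^2)\log d$.

*Question.* What is the least exponent $c'$ for which the Corollary holds, up to a constant factor?

The lines show that $c'\ge2$. Our proof gives a large value, which we have not tried to reduce.

**Remark 2.** When $e$ is comparable to $\varepsilon d^2$, the bounds for $\log N_X(e)$ in Theorem 1 and Proposition 1 differ by a factor of order $\log d$. We prove no upper bound for $e>\varepsilon d^2$.
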